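# Limit and successor Lindenbaum numbers beyond the Kunen inconsistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\theta_\alpha$ be the supremum of the ordinals that are surjective images of some $V_\beta$ with $\beta<\alpha$. We prove in ZF that if $\epsilon$ is an even ordinal and there is a nontrivial elementary embedding from $V_{\epsilon+1}$ to itself, then $\theta_\epsilon$ is a limit cardinal and $\theta_{\epsilon+1}=\theta_\epsilon^+$. The equation proves the second of the two clauses of the main conjecture of Goldberg's *Even ordinals and the Kunen inconsistency*, from exactly the conjectured hypothesis. It follows that, from a rank Berkeley cardinal onward, $\theta_\alpha$ is a limit cardinal if and only if $\alpha$ is even.

## 1. Introduction

We work in ZF, and "cardinal" means initial ordinal. Write $Y\le^* Z$ if there is a partial surjection from $Z$ onto $Y$. The *Lindenbaum number* $\aleph^*(Z)$ is the least ordinal $\xi$ with $\xi\not\le^* Z$. Put
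$$\theta_\alpha=\sup_{\beta<\alpha}\aleph^*(V_\beta).$$
An ordinal is *even* if it is a limit ordinal plus an even natural number. A cardinal $\theta$ is a *strong limit* if $\theta\not\le^*\mathcal P(\eta)$ for all $\eta<\theta$. For a nontrivial elementary embedding $j$, put $\kappa_\omega(j)=\sup_n j^n(\operatorname{crit}(j))$.

Goldberg and Schlutzenberg [1, 4] discovered that large cardinals beyond the Kunen inconsistency make the even and odd levels of the cumulative hierarchy behave differently. Goldberg conjectured that this periodicity also governs the cardinals $\theta_\alpha$, whose calculation is a choiceless form of the generalized continuum problem.

**Conjecture** (Goldberg [1, §4.1]). *Suppose $\epsilon$ is even and $j:V_{\epsilon+1}\to V_{\epsilon+1}$ is a nontrivial elementary embedding. Then*

- (a) *$\theta_\epsilon$ is a strong limit cardinal;*
- (b) *$\theta_{\epsilon+1}=\theta_\epsilon^+$.*

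### Previous results

For limit $\epsilon$, both clauses are theorems of ZF [2, Lemma 2.1]. For successor $\epsilon$, the best results I know are the following, all due to Goldberg. In items 1–3, $\epsilon$ and $j$ are as in the conjecture.

1. The interval $(\theta_\epsilon,\theta_{\epsilon+1})$ contains fewer than $\operatorname{crit}(j)$ regular cardinals [1, §4.2].
2. For $\alpha<\kappa_\omega(j)$, there is no surjection from $\mathcal P(\theta_{\epsilon-1}^{+\alpha})$ onto $\theta_\epsilon$ [1, §4.2]. Also, $\theta_\epsilon$ does not inject into $V_\epsilon$ [2, §5].
3. Clause (a) holds if one adds local forms of $\operatorname{crit}(j)$-DC and Collection [1, §4.3].
4. If there is a nontrivial elementary embedding $V\to V$, then for all sufficiently large even $\epsilon$, clause (a) holds and $\theta_{\epsilon+1}\le^*\mathcal P(\theta_\epsilon)$ [2, main theorem].

Since successor cardinals can be singular in ZF, item 1 does not bound the number of cardinals between $\theta_\epsilon$ and $\theta_{\epsilon+1}$. Item 4 gives no such bound either.

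### New results

**Theorem A** (ZF). *Suppose $\epsilon$ is even and $j:V_{\epsilon+1}\to V_{\epsilon+1}$ is a nontrivial elementary embedding. Then*
$$\theta_{\epsilon+1}=\theta_\epsilon^+.$$

**Theorem B** (ZF). *Under the same hypothesis, $\theta_\epsilon$ is a limit cardinal. If $\epsilon$ is a successor ordinal, then moreover $\theta_\epsilon$ is a limit of cardinals moved by $j$, and $\nu^{+\alpha}<\theta_\epsilon$ for every infinite cardinal $\nu<\theta_\epsilon$ and every $\alpha<\kappa_\omega(j)$.*

Theorem A is clause (b). It shows that the interval in item 1 contains no cardinals at all. Since $\nu^+\le^*\mathcal P(\nu)$ for every infinite cardinal $\nu$, it also gives the last conclusion of item 4 at every level carrying an embedding. This answers the question at the end of [1, §4.3] affirmatively.

A cardinal $\lambda$ is *rank Berkeley* if for all $\alpha<\lambda\le\beta$ there is an elementary embedding $V_\beta\to V_\beta$ with critical point between $\alpha$ and $\lambda$. Woodin and Schlutzenberg observed that if $j:V\to V$ is nontrivial and elementary, then $\kappa_\omega(j)$ is rank Berkeley; see [2, §6]. Theorems A and B and item 4 therefore give the following.

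**Corollary.**

1. *If $\lambda$ is rank Berkeley and $\alpha\ge\lambda$, then $\theta_\alpha$ is a limit cardinal when $\alpha$ is even, and $\theta_\alpha=\theta_{\alpha-1}^+$ when $\alpha$ is odd.*
2. *If there is a nontrivial elementary embedding $V\to V$, then the whole conjecture holds for all sufficiently large even $\epsilon$.*

I do not prove clause (a) from the local hypothesis alone. Theorem B gives "limit" in place of "strong limit".

### Method

Under the Axiom of Determinacy, Goldberg [2, §2] derived $\theta_{\omega+3}=\theta_{\omega+2}^+$ from Wadge's lemma. In Theorem A, preimages under elementary embeddings play the role of continuous preimages. We do not compare arbitrary sets. Instead, we turn a surjection $V_\epsilon\to\theta_\epsilon^+$ into a $j$-invariant set mapping that contradicts Hajnal's free set theorem.

For Theorem B, we show that the derived ultrafilters of $j$ on a single ordinal below $\theta_\epsilon$ cannot generate all of $\theta_\epsilon$. Section 3 proves Theorem A. Sections 4–6 prove Theorem B and are independent of Section 3.

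## 2. Preliminaries

A strong limit cardinal is a limit cardinal, so [2, Lemma 2.1] settles the limit case of both theorems. From now on, fix an even ordinal $\gamma$, put $\epsilon=\gamma+2$, and fix a nontrivial elementary $j:V_{\epsilon+1}\to V_{\epsilon+1}$. Put
$$X=V_{\gamma+1},\qquad \Theta=\theta_\epsilon=\aleph^*(X),$$
$$\kappa=\operatorname{crit}(j),\qquad \kappa_n=j^n(\kappa),\qquad \lambda=\sup_n\kappa_n.$$
Here $j^n$ is the $n$-fold composition. Note that $V_\epsilon=\mathcal P(X)$ and $\kappa+\omega<\kappa_1<\lambda\le\gamma$.

Call a set *small* if it is $\le^*X$. There are definable flat pairing functions on the infinite levels of the cumulative hierarchy [1, §2.4]. So the small sets are closed under finite unions, finite products, and $Y\mapsto Y^{<\omega}$. A set of ordinals is small exactly when its order type is less than $\Theta$.

Define
$$N=\{x:\operatorname{tc}(\{x\})\le^*X\},\qquad H=\{x:\operatorname{tc}(\{x\})\le^*V_\epsilon\}.$$
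These are the structures $\mathcal H_\epsilon$ and $\mathcal H_{\epsilon+1}$ of [1]. They are transitive, with $N\cap\mathrm{Ord}=\Theta$ and $H\cap \mathrm{Ord}=\theta_{\epsilon+1}$. Each is closed under pairs, unions, products, $Y\mapsto Y^{<\omega}$, and arbitrary subsets. If $Y\in N$, then $N$ contains every small family of subsets of $Y$, and every sequence of subsets of $Y$ indexed by a member of $N$. The same holds for $H$.

Say that $B\subseteq X$ *codes* $z$ if $B$, read as a binary relation on $X$, is wellfounded and its collapsing map has range $\operatorname{tc}(\{z\})$. The relation need not be extensional. The sets that have codes are exactly the members of $N$. Thus $N\le^*V_\epsilon$, so $N\in H$ and $\Theta<\theta_{\epsilon+1}$.

We use three known results.

**Fact 1** [1, §2.4]. *The embedding $j$ extends uniquely to an elementary embedding $H\to H$.*

We also call the extension $j$.

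**Fact 2** (Goldberg, Schlutzenberg; [1, §3.2], [4]). *Since $\gamma$ is even, an elementary embedding $k:V_{\gamma+1}\to V_{\gamma+1}$ is determined by the set $k[V_\gamma]$.*

**Fact 3** (Hajnal [5]; ZFC). *Let $\mu<\tau$ be infinite cardinals, and let $S:\tau\to\mathcal P(\tau)$ satisfy $|S(\beta)|<\mu$ for all $\beta$. Then some $F\subseteq\tau$ of cardinality $\tau$ is free for $S$, meaning that $\alpha\notin S(\beta)$ for all distinct $\alpha,\beta\in F$.*

The structure $H$ contains all relations between its elements. It therefore computes cardinals, order types, wellfoundedness, ranks, and satisfaction in set structures correctly.

Call $x\in H$ *fixed* if $j(x)=x$. Any element of $H$ definable over $H$ from fixed parameters is fixed. In particular $X$, $V_\epsilon$, $N$ and $\Theta$ are fixed. For a sequence $\langle x_n:n<\omega\rangle\in H$ we have
$$j(\langle x_n:n<\omega\rangle)=\langle j(x_n):n<\omega\rangle,$$
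so $\lambda$ is fixed too.

Let $E$ be the set of all elementary embeddings $X\to X$, including the identity. It is fixed, it is closed under composition, and it contains $j\restriction X$. By Fact 2, it is small. For $B\subseteq X$, put
$$\Gamma(B)=\{k^{-1}[B]:k\in E\}.$$
These families come from the proof of the periodicity theorem in [1, 4]. We have
$$j(\Gamma(B))=\Gamma(j(B))\qquad\text{and}\qquad B\in\Gamma(B)\subseteq\Gamma(j(B)).\tag{1}$$
The inclusion holds because $k^{-1}[B]=((j\restriction X)\circ k)^{-1}[j(B)]$.

The next lemma is a version of a lemma of Woodin [7, Lemma 6].

**Lemma 1.** *Every $z\in N$ belongs to a fixed set $Q\in N$.*

*Proof.* Let $B$ code $z$, and put $Q_0=\bigcup_n\Gamma(j^n(B))$. This set is an image of $\omega\times E$, so it is small. By (1) the union is increasing and $j$ shifts its terms, so $Q_0$ is fixed.

Let $Q$ be the set of all sets coded by members of $Q_0$. Then $z\in Q$. The collapsing maps give a partial surjection from $Q_0\times X$ onto $\operatorname{tc}(Q)$, so $Q\in N$. Finally, $Q$ is definable from $Q_0$ and $X$, so it is fixed. ∎

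We also need the known fact that ordinals are eventually fixed by the iterates of an embedding; compare Schlutzenberg [6].

**Lemma 2.** *Let $M\in H$ be transitive and fixed. Put $e=j\restriction M$ and $e_n=j^n(e)$. Then each $e_n$ is an elementary embedding $M\to M$ with $e_n(x)=x$ for all fixed $x\in M$. For every ordinal $\alpha\in M$, we have $e_n(\alpha)=\alpha$ for all sufficiently large $n$.*

*Proof.* Since $e\subseteq M\times M$, both $e$ and $\langle e_n:n<\omega\rangle$ belong to $H$. The first assertion follows by applying $j^n$ to the corresponding statements about $e$.

Consider the set of ordinals in $M$ that are moved by infinitely many $e_n$. Since $j(e_n)=e_{n+1}$, this set is fixed. If it were nonempty, its least element would be fixed. No $e_n$ would then move that element, a contradiction. ∎

## 3. Proof of Theorem A

Put $\tau=\Theta^+$. Since $\theta_{\epsilon+1}$ is a cardinal above $\Theta$, we have $\tau\le\theta_{\epsilon+1}$. Suppose toward a contradiction that $\tau<\theta_{\epsilon+1}$.

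Then $\tau\in H$, $\tau$ is fixed, and there is a surjection $\rho_0:V_\epsilon\to\tau$. Put $\rho_m=j^m(\rho_0)$. Each $\rho_m$ is a surjection from $V_\epsilon$ onto $\tau$, and $\langle\rho_m:m<\omega\rangle\in H$.

Define binary relations $R_m$ and $R$ on $\tau$ by
$$\alpha\mathrel{R_m}\beta\iff\text{for every }B\subseteq X\text{ with }\rho_{m+1}(B)=\beta,\text{ we have }\alpha\in\rho_m[\Gamma(B)],$$
$$\alpha\mathrel R\beta\iff \alpha\mathrel{R_m}\beta\text{ for all sufficiently large }m.$$
Then $j(R_m)=R_{m+1}$, so $R$ is fixed. Put $S(\beta)=\{\alpha<\tau:\alpha\mathrel R\beta\}$.

**Claim 1.** *For every $\alpha<\tau$, we have $\alpha\in S(j(\alpha))$.*

Fix $m$, and let $B\subseteq X$ satisfy $\rho_{m+1}(B)=j(\alpha)$. By (1), $B\in\Gamma(j(B))$, and hence
$$j(\alpha)\in\rho_{m+1}[\Gamma(j(B))]=j\big(\rho_m[\Gamma(B)]\big).$$
Thus $\alpha\in\rho_m[\Gamma(B)]$. Since $B$ was arbitrary, $\alpha\mathrel{R_m}j(\alpha)$. This holds for every $m$, which proves the claim.

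**Claim 2.** *For every $\beta<\tau$, the set $S(\beta)$ has order type less than $\Theta$.*

Apply Lemma 2 with $M=V_\epsilon\cup\tau$, and choose $n$ with $e_n(\beta)=\beta$. The map $e$ sends $V_\epsilon$ into itself and satisfies
$$e(\rho_i(B))=\rho_{i+1}(e(B))\qquad(i<\omega,\ B\subseteq X).$$
Applying $j^n$ to this statement shows that $e_n$ sends $V_\epsilon$ into itself and satisfies
$$e_n(\rho_i(B))=\rho_{i+1}(e_n(B))\qquad(n\le i<\omega,\ B\subseteq X).\tag{2}$$

Choose one set $B_n\subseteq X$ with $\rho_{n+1}(B_n)=\beta$, and define $B_{m+1}=e_n(B_m)$ for $m\ge n$. By (2) and induction, $\rho_{m+1}(B_m)=\beta$ for all $m\ge n$. The definition of $R$ now gives
$$S(\beta)\subseteq\bigcup_{m\ge n}\rho_m[\Gamma(B_m)]=\{\rho_m(k^{-1}[B_m]):m\ge n,\ k\in E\}.$$
The right side is $\le^*\omega\times E$, so it is small. This proves the claim.

In the ZFC model $L[R]$, the ordinals $\Theta<\tau$ are cardinals. By Claim 2, each $S(\beta)$ has cardinality less than $\Theta$ there. By Fact 3, $L[R]$ contains a subset of $\tau$ of order type $\tau$ that is free for $S$. Let $F$ be the least such set in the canonical wellorder of $L[R]$.

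We check that $F$ is fixed. Since $R\subseteq\tau\times\tau$, condensation gives $F\in L_\xi[R]$ for some
$$\xi<(\tau^+)^{L[R]}\le\theta_{\epsilon+1}.$$
For $\xi<\theta_{\epsilon+1}$, the sequence $\langle L_\zeta[R]:\zeta\le\xi\rangle$ belongs to $H$, because its transitive closure is wellorderable and has cardinality less than $\theta_{\epsilon+1}$. Hence $F$ is definable over $H$ from the fixed parameters $R$ and $\tau$.

Let $\alpha$ be the $\kappa$-th element of $F$. Then $j(\alpha)$ is the $j(\kappa)$-th element of $F$. So $\alpha$ and $j(\alpha)$ are distinct members of $F$. But $\alpha\in S(j(\alpha))$ by Claim 1, contradicting the freeness of $F$. ∎

## 4. Undefinability of $j[\Theta]$

The following is a form of Goldberg's undefinability theorem ([1, §3.4], [2, §3]). We include a short proof, adapted from the argument in [1].

**Proposition 3.** *The set $j[\Theta]$ is not definable over $H$ from a parameter in $N$.*

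*Proof.* Suppose $j[\Theta]=A_z$, where $z\in N$ and
$$A_y=\{\xi<\Theta:H\models\varphi(\xi,y)\}.$$
By Lemma 1, take a fixed $Q\in N$ with $z\in Q$. Then
$$\mathcal G=\{A_y:y\in Q\}\cup\{\Theta\}$$
is a small fixed family containing $j[\Theta]$.

For each limit ordinal $\delta\le\Theta$, define a continuous sequence $\langle c^\delta_i:i\le\lambda\rangle$ with $c^\delta_0=0$. If $c_i^\delta=\delta$, put $c_{i+1}^\delta=\delta$. Otherwise put
$$c^\delta_{i+1}=\sup\big\{\min\big(A\cap(c^\delta_i,\delta)\big):A\in\mathcal G,\ A\cap(c_i^\delta,\delta)\ne\emptyset\big\}.$$
Since $\Theta\in\mathcal G$, the sequence strictly increases as long as it is below $\delta$.

We claim that $c^\delta_\lambda=\delta$ for every limit $\delta\le\Theta$. Otherwise, let $\delta$ be the least counterexample. Both $\delta$ and the strictly increasing sequence $c=\langle c_i^\delta:i\le\lambda\rangle$ are fixed. In particular, $j[\Theta]\cap\delta=j[\delta]$ is unbounded in $\delta$.

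Let $j(\xi_n)$ be the least element of $j[\Theta]$ above $c_{\kappa+n}$. Since $j[\Theta]\in\mathcal G$, we have $j(\xi_n)\le c_{\kappa+n+1}$. Therefore, with $\xi=\sup_n\xi_n$,
$$c_{\kappa+\omega}=\sup_nj(\xi_n)=j(\xi).$$
Since $j(c)=c$, elementarity gives $\xi=c_i$ for some $i$, and then $j(i)=\kappa+\omega$. This is impossible, because the range of $j$ omits $[\kappa,\kappa_1)$. The claim follows.

Let $Y$ be the disjoint union of $\mathcal G$ and $\lambda$; it is small. For each $0<\delta\le\Theta$, we define a partial function $f_\delta:Y\to\delta$ with cofinal range. If $\delta$ is a successor, let $f_\delta$ be constantly $\delta-1$. If $\delta$ is a limit, let $i$ be least with $c_i^\delta=\delta$.

- If $i$ is a limit, put $f_\delta(i')=c_{i'}^\delta$ for $i'<i$.
- If $i=i'+1$, put $f_\delta(A)=\min(A\cap(c_{i'}^\delta,\delta))$ for those $A\in\mathcal G$ that meet this interval.

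Define a partial function $\pi$ on $Y^{<\omega}$ by $\pi(\emptyset)=\Theta$ and $\pi(s^\frown y)=f_{\pi(s)}(y)$.

Given $\xi\le\Theta$, let $\delta$ be the least value of $\pi$ with $\delta\ge\xi$. If $\delta>\xi$, then $f_\delta$ takes a value in $[\xi,\delta)$, contradicting minimality. Thus $\pi$ maps onto $\Theta+1$. But $Y^{<\omega}$ is small and $\Theta$ is not, a contradiction. ∎

## 5. Ordinal invariants of derived ultrafilters

Throughout this section, $\eta<\Theta$ is an infinite cardinal with $j(\eta)=\eta$. For $a<\eta$, let
$$U_a=\{A\subseteq\eta:a\in j(A)\}.$$
Every ultrafilter on $\eta$ is a subset of $N$, and so belongs to $H$.

**Proposition 4.** *Let $t$ be a function, definable over $H$ from $\eta$ and $X$, that assigns a set $t(W)\subseteq\Theta$ to each ultrafilter $W$ on $\eta$. Then $\langle t(U_a):a<\eta\rangle$ is definable over $H$ from a parameter in $N$.*

The proof occupies the rest of the section. It is modeled on Goldberg's argument that an embedding fixing the Ketonen rank of an ultrafilter fixes the ultrafilter ([1, §5]; see also [3]). We use a small fragment of the Ketonen order, whose wellfoundedness we prove directly in ZF.

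Put $e=j\restriction N$ and $e_n=j^n(e)$, as in Lemma 2. For an elementary $k:N\to N$, put
$$\operatorname{Mov}(k)=\{\xi<\eta:k(\xi)\ne\xi\}.$$
Apply Lemma 1 to $\operatorname{Mov}(e)$ and intersect the result with $\mathcal P(\eta)$. This gives a fixed family $\mathcal A\in N$ with
$$\operatorname{Mov}(e)\in\mathcal A\subseteq\mathcal P(\eta).$$

Call an elementary $k:N\to N$ *suitable* if $k(\eta)=\eta$, $k(\mathcal A)=\mathcal A$ and $\operatorname{Mov}(k)\in\mathcal A$. For such $k$, put
$$\hat k=(k\restriction\mathcal A,\operatorname{Mov}(k))\in N.$$
The embedding $e$ is suitable. Take a fixed $Q\in N$ with $\hat e\in Q$, and let
$$K=Q\cap\{\hat k:k\text{ is suitable}\}.$$
Then $K\in N$. Suitability is definable over $H$ from fixed parameters, so $K$ is fixed. Applying $j^n$ shows that $e_n$ is suitable and $\hat e_n\in K$.

Let $L\in N$ be any set of pairs $(u,A)$ with $u:\mathcal A\to\mathcal A$ and $A\in\mathcal A$. For $I\subseteq\mathcal A$, let $T_L(I)$ be the tree of finite sequences $\langle(u_i,A_i):i<m\rangle$ from $L$ such that
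$$(u_0\circ\cdots\circ u_{i-1})(A_i)\in I\qquad\text{for all }i<m.$$
For $i=0$, the condition is $A_0\in I$. Thus, for $(u,A)\in L$,
$$\langle(u,A)\rangle^\frown s\in T_L(I)\iff A\in I\text{ and }s\in T_L(u^{-1}[I]).\tag{3}$$

A tree is *wellfounded* if it carries an ordinal-valued function that strictly decreases under proper extension. Its *rank* is the value of its canonical rank function at the empty sequence. The trees $T_L(I)$ belong to $N$. When such a tree is wellfounded, its canonical rank function has small range and also belongs to $N$. Thus $N$ computes wellfoundedness and rank correctly for these trees.

For $\xi<\eta$, put $J_\xi=\{A\in\mathcal A:\xi\in A\}$.

**Lemma 5.** *For every $\xi<\eta$, the tree $T_K(J_\xi)$ is wellfounded.*

*Proof.* We use induction on $\xi$. By (3), it suffices to show that $T_K(u^{-1}[J_\xi])$ is wellfounded whenever $(u,A)\in K$ and $\xi\in A$. No choice is needed to combine the canonical rank functions of these subtrees.

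Given such a pair, take a suitable $k$ with $\hat k=(u,A)$. Then $k(\xi)>\xi$. By the induction hypothesis,
$$N\models\text{“}T_K(J_\zeta)\text{ is wellfounded for all }\zeta<\xi\text{”}.$$
Apply $k$, which fixes $\eta$ and $\mathcal A$. It follows that $T_{k(K)}(J_\zeta)$ is wellfounded for all $\zeta<k(\xi)$. In particular, $T_{k(K)}(J_\xi)$ is wellfounded.

If $s=\langle(u_i,A_i):i<m\rangle\in T_K(u^{-1}[J_\xi])$, then for each $i<m$,
$$\xi\in k\big((u_0\circ\cdots\circ u_{i-1})(A_i)\big)=\big(k(u_0)\circ\cdots\circ k(u_{i-1})\big)(k(A_i)).$$
Hence $s\mapsto k(s)$ maps $T_K(u^{-1}[J_\xi])$ into $T_{k(K)}(J_\xi)$ and preserves proper extension. So the former tree is wellfounded. ∎

Put $I_a=U_a\cap\mathcal A=(e\restriction\mathcal A)^{-1}[J_a]$.

**Lemma 6.** *For every $a<\eta$, there is an $n$ such that $\operatorname{Mov}(e_n)\notin e_n(I_a)$.*

*Proof.* If $j(a)=a$, then $I_a=J_a$. Otherwise $\operatorname{Mov}(e)\in J_a$, and by (3) the tree $T_K(I_a)$ is the subtree of $T_K(J_a)$ above $\langle\hat e\rangle$. In either case, Lemma 5 shows that $T_K(I_a)$ is wellfounded. Let $r<\Theta$ be its rank.

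By Lemma 2, choose $n$ with $e_n(r)=r$. Since $e_n$ fixes $K$ and $\mathcal A$, the tree
$$T_K(e_n(I_a))=e_n(T_K(I_a))$$
also has rank $r$.

Suppose $\operatorname{Mov}(e_n)\in e_n(I_a)$. We have $(e_n\restriction\mathcal A)^{-1}[e_n(I_a)]=I_a$. So by (3), $T_K(I_a)$ is the subtree of $T_K(e_n(I_a))$ above $\langle\hat e_n\rangle$. Its rank is then less than $r$, a contradiction. ∎

For $I\subseteq\mathcal A$, let $\mathcal U(I)$ be the collection of ultrafilters $W$ on $\eta$ with $W\cap\mathcal A=I$. Define the set of first differences
$$Z(I)=\{\min(t(W)\mathbin\triangle t(W')):W,W'\in\mathcal U(I),\ t(W)\ne t(W')\}.$$
The collection $\mathcal U(I)$ need not belong to $H$, but it is definable over $H$. The set $Z(I)\subseteq\Theta$ does belong to $H$, and it is uniformly definable there from $I,\mathcal A,\eta$ and $X$.

**Lemma 7.** *For every $a<\eta$, the set $Z(I_a)$ has order type less than $\lambda$.*

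*Proof.* We first show that
$$\text{for all }I\subseteq\mathcal A,\quad\operatorname{Mov}(e)\notin e(I)\implies\operatorname{ot}(Z(I))<\kappa.\tag{4}$$
Fix such an $I$. We may assume that $\mathcal U(I)$ is nonempty.

Let $W\in\mathcal U(I)$. Then $j(W)$ is an ultrafilter on $\eta$ with $j(W)\cap\mathcal A=e(I)$. Since $\operatorname{Mov}(e)\in\mathcal A$, it follows that $\eta\setminus\operatorname{Mov}(e)\in j(W)$. Every $A\subseteq\eta$ agrees with $j(A)$ on this set, so
$$A\in W\iff j(A)\in j(W)\iff A\in j(W).$$

Thus every member of $\mathcal U(I)$ is fixed. Hence $I$ is fixed, $Z(I)$ is fixed, and every element of $Z(I)$ is fixed. The order type of $Z(I)$ is therefore not $\kappa$. It cannot exceed $\kappa$ either, since $j$ would then move the $\kappa$-th element of $Z(I)$. This proves (4).

Statement (4) is first-order over $H$ in $e$, $\kappa$ and fixed parameters. Applying $j^n$ gives the same statement with $e_n$ and $\kappa_n$ in place of $e$ and $\kappa$. Now apply Lemma 6. ∎

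*Proof of Proposition 4.* For $a<\eta$, let $y_a$ be the set of $i<\operatorname{ot}(Z(I_a))$ such that the $i$-th element of $Z(I_a)$ belongs to $t(U_a)$. By Lemma 7, $y_a\subseteq\lambda$. Hence
$$z=\big(X,\ \eta,\ \mathcal A,\ \langle I_a:a<\eta\rangle,\ \langle y_a:a<\eta\rangle\big)\in N.$$
Distinct sets of the form $t(W)$ with $W\in\mathcal U(I_a)$ differ at a point of $Z(I_a)$. So $t(U_a)$ is the unique set of this form whose intersection with $Z(I_a)$ is the one described by $y_a$. This defines $\langle t(U_a):a<\eta\rangle$ over $H$ from $z$. ∎

## 6. Proof of Theorem B

**Proposition 8.** *Let $\eta<\Theta$ be an infinite cardinal with $j(\eta)=\eta$. Let $\mathcal F$ be the set of functions $\eta\to\Theta$ with bounded range. Then some $\beta<\Theta$ is not of the form $j(f)(a)$ with $f\in\mathcal F$ and $a<\eta$.*

*Proof.* Since $\mathcal F\subseteq N$, we have $\mathcal F\in H$. For $a<\eta$, put
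$$C_a=\{j(f)(a):f\in\mathcal F\}.$$
Then $j[\Theta]\subseteq C_a\subseteq\Theta$, so $C_a$ has order type $\Theta$. Let $h_a:\Theta\to C_a$ be its increasing enumeration. Since $j(f)(0)=j(f(0))$, we have $C_0=j[\Theta]$.

For an ultrafilter $U$ on $\eta$ and $f\in\mathcal F$, consider the predecessors of $[f]_U$ in the linear order $\mathcal F/U$. If they are wellordered in type less than $\Theta$, let $|f|_U$ be that type. Otherwise leave $|f|_U$ undefined. The map $[f]_{U_a}\mapsto j(f)(a)$ is an isomorphism from $\mathcal F/U_a$ onto $C_a$. Thus $|f|_{U_a}$ is always defined, and
$$h_a(|f|_{U_a})=j(f)(a).\tag{5}$$

Write $\langle\cdot,\cdot\rangle$ for Gödel's pairing function. It restricts to bijections $\eta\times\eta\to\eta$ and $\Theta\times\Theta\to\Theta$. Let $p_0,p_1:\eta\to\eta$ be the two coordinate maps; both are fixed.

For an ultrafilter $W$ on $\eta$, put $W_i=\{A\subseteq\eta:p_i^{-1}[A]\in W\}$. Let $t(W)$ be the set of all ordinals
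$$\big\langle |f|_{W_0},|g|_{W_1}\big\rangle$$
where $f,g\in\mathcal F$, both entries are defined, and $f\circ p_0<g\circ p_1$ on a set in $W$. Then $t(W)\subseteq\Theta$, and $t$ is definable over $H$ from $\eta$ and $X$.

If $b=\langle a,a'\rangle$, then $(U_b)_0=U_a$ and $(U_b)_1=U_{a'}$. Moreover, $f\circ p_0<g\circ p_1$ holds on a set in $U_b$ exactly when $j(f)(a)<j(g)(a')$. By (5),
$$t(U_{\langle a,a'\rangle})=\{\langle\alpha,\alpha'\rangle:h_a(\alpha)<h_{a'}(\alpha')\}.$$
So by Proposition 4, the wellfounded relation on $\eta\times\Theta$ given by
$$(a,\alpha)\prec(a',\alpha')\iff h_a(\alpha)<h_{a'}(\alpha')$$
is definable over $H$ from a parameter in $N$.

Suppose that $\bigcup_{a<\eta}C_a=\Theta$. Then the $\prec$-rank of $(a,\alpha)$ is exactly $h_a(\alpha)$. Consequently
$$j[\Theta]=C_0=\{\operatorname{rank}_\prec(0,\alpha):\alpha<\Theta\}$$
is definable over $H$ from a parameter in $N$. This contradicts Proposition 3. ∎

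*Proof of Theorem B.* Let $\nu<\Theta$ be an infinite cardinal, and put $\eta=\sup_nj^n(\nu)$. This is a cardinal with $j(\eta)=\eta$. By Lemma 1, some fixed $Q\in N$ contains $\nu$, and hence contains every $j^n(\nu)$. So $\eta\subseteq\operatorname{tc}(Q)$, and $\eta<\Theta$.

Take $\beta$ as in Proposition 8. Let $\delta$ be the least ordinal for which there is a function $f:\delta\to\Theta$ with bounded range and $\beta\in\operatorname{ran}(j(f))$. The identity on $\beta+1$ shows that $\delta$ exists and $\delta<\Theta$. By minimality, $\delta$ is a cardinal. Also $\delta>\eta$, since otherwise $f$ would extend to a member of $\mathcal F$, contrary to the choice of $\beta$. As $\nu$ was arbitrary, $\Theta$ is a limit cardinal.

Write $\beta=j(f)(a)$ with $a<j(\delta)$. If $a<j(\delta')$ for some $\delta'<\delta$, then $f\restriction\delta'$ contradicts the minimality of $\delta$. Therefore
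$$\delta\le\sup j[\delta]\le a<j(\delta).$$
So $\delta$ is a cardinal in $(\nu,\Theta)$ that is moved by $j$.

Finally, write $\delta=\eta^{+\xi}$. Since $\eta$ is fixed and $\delta$ is not, $j$ moves $\xi$, so $\xi\ge\kappa$. For every $n$,
$$\nu^{+\kappa_n}\le\eta^{+j^n(\xi)}=j^n(\delta)<\Theta.$$
Hence $\nu^{+\alpha}<\Theta$ for all $\alpha<\lambda$. ∎
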